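\documentclass[twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\GN}{G_{\rm N}}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title{Neutron-star limits on large extra dimensions from graviton absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If space has $n$ large extra dimensions, a neutron star (NS) is born with a gravitationally bound cloud of Kaluza-Klein (KK) gravitons. We show that for small $n$ the old star is heated mainly by absorbing these particles, and much less by their decay. The absorption rate in degenerate neutron matter stays finite at zero temperature and is nearly independent of the graviton mass. We calculate this rate and the resulting heating history, which is insensitive to an increase of the rate by up to a factor of 50. With the standard supernova benchmark, the temperature limit on PSR J2144$-$3933 implies a compactification radius $R\lesssim9~\mu$m, $0.10$~nm and $2.5$~pm for $n=1$, 2 and 3. These values improve on the limits of Hannestad and Raffelt, as corrected in 2025, by factors of about $10^6$, 600 and 50. The $n=1$ value lies below the torsion-balance limit of $30~\mu$m, although by no more than the theoretical uncertainty. No assumption about the early universe is needed.
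\end{abstract}

\maketitle

\section{Introduction}

If gravity propagates in $n$ compact dimensions of radius $R$, the graviton is accompanied by a dense tower of massive Kaluza-Klein (KK) states~\cite{ADD}. The case of one micron-sized dimension has recently attracted attention as the ``dark dimension''~\cite{Montero}. Torsion balances require $R<30~\mu$m~\cite{Lee}. For $n=2$ and 3, stronger limits follow from the emission of KK gravitons by the core of supernova (SN) 1987A~\cite{Cullen,Hanhart}. The latest analysis gives $R\lesssim0.33~\mu$m and $0.4$~nm, respectively~\cite{Hardy}.

Hannestad and Raffelt (HR) observed that many of the emitted gravitons stay bound to the neutron star (NS). Their decays make the star a $\gamma$-ray source and heat its surface~\cite{HR02,HR}. The $\gamma$-ray argument was later applied to Fermi-LAT data~\cite{Fermi} and to the galactic NS population~\cite{Casse,Casse2}. The heating limits were long quoted as the strongest of all, but in 2025 HR withdrew them after correcting several errors and inputs. Their revised limits are $R\lesssim8.3$~m for $n=1$ and $59$~nm for $n=2$. They considered it unlikely that $n=1$ could be probed below a millimeter in this way~\cite{HR}.

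A bound graviton can also be absorbed when it passes through the star. HR estimated this effect to check that the cloud survives, and they remarked that it could be a source of heat in its own right. Their rate, however, applies to a non-degenerate gas at $T=30$~MeV. At fixed graviton energy it scales as $T^{5/2}$, so it does not tell us what happens in an old star.

Our first goal is to calculate the absorption rate in cold degenerate matter. The graviton itself supplies the energy needed to lift two neutrons out of the Fermi sea, so the rate survives at $T=0$. For a 30~MeV graviton it is a thousand times the two-photon decay rate. Our second goal is to derive the heating history of the star and to compare it with the coldest known NS, PSR J2144$-$3933~\cite{Guillot}.

Clouds of bound particles were studied in general by Van Tilburg~\cite{VanTilburg}. For axion-like particles, Bose {\it et al.}~\cite{Bose} recently used the same pulsar to constrain decay heating, and Kalita {\it et al.}~\cite{Kalita} showed that absorption weakens those limits. For KK gravitons we find that absorption strengthens them. Relic gravitons from the early universe provide a separate class of limits~\cite{Hall,Hannestad,Langhoff}, with which we compare below.

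Section~II treats graviton absorption by cold neutron matter. Section~III describes the KK cloud and the heating that it causes. The limits and their uncertainties are given in Sec.~IV, and we conclude in Sec.~V.

\section{Graviton Absorption in Cold Neutron Matter}

\subsection{Absorption Rate and Stress Response}

A canonically normalized spin-2 field of gravitational strength couples to matter as $\sqrt{8\pi\GN}\,h_{\mu\nu}T^{\mu\nu}$. Consider first a massive graviton at rest, with energy $\omega$. All five polarizations are equivalent, so we may take $\epsilon_{xy}=\epsilon_{yx}=1/\sqrt2$. The golden rule gives the absorption rate
\begin{equation}\label{eq:Gamma}
\Gamma(\omega)=16\pi\GN\,\eta(\omega),
\end{equation}
where
\begin{equation}\label{eq:eta}
\eta(\omega)=\frac{\pi}{\omega V}\sum_f|\langle f|\Pi_{xy}|0\rangle|^2\,\delta(E_f-E_0-\omega).
\end{equation}
Here $\Pi_{ij}$ is the stress integrated over the volume $V$, and $|0\rangle$ is the ground state. The function $\eta(\omega)$ is the frequency-dependent shear viscosity, and Eq.~(\ref{eq:Gamma}) is Hawking's damping formula~\cite{Hawking,Baym}.

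Next, let the graviton move along $z$ with speed $v$. We neglect its momentum in the response of the medium, with a relative error of order $(vv_F)^2$, where $v_F$ is the Fermi velocity. Conservation of $T^{\mu\nu}$ eliminates the time components. Each longitudinal polarization vector then acts as $(1-v^2)^{1/2}\,\hat{\bf z}$. For a traceless stress, the rates for helicities $\pm2$, $\pm1$ and 0 acquire the factors $1$, $1-v^2$ and $(1-\frac23v^2)^2$. Their average is
\begin{equation}\label{eq:P}
P(v)=1-\tfrac23v^2+\tfrac{4}{45}v^4 .
\end{equation}
The trace of the stress only adds to the absorption, and we omit it.

\subsection{Two-Particle Two-Hole Excitations}

A single particle-hole pair cannot absorb a timelike four-momentum, so the leading process is $h+nn\to nn$. We use the nuclear input of Refs.~\cite{Hanhart,HR}, a constant and isotropic $nn$ cross section $\sigma=25$~mb. For neutron mass $M$, the squared amplitude summed over spins is $|{\cal A}|^2=32\pi\sigma/M^2$.

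This amplitude corresponds to a contact interaction $H_I$, for which the shear stress is purely kinetic, $\Pi_{xy}=\sum p_xp_y/M$. The kinetic energy commutes with $\Pi_{xy}$, so
\begin{equation}
\omega\,\langle f|\Pi_{xy}|0\rangle=\langle f|[H_I,\Pi_{xy}]|0\rangle .
\end{equation}
To lowest order, the right-hand side is the scattering amplitude times $-\Delta\Pi_{xy}$, where $\Delta\Pi_{ij}$ is the change of stress in the collision $12\to34$. Therefore
\begin{align}\label{eq:etaPS}
\eta={}&\frac{1}{2\omega^3}\int\prod_{i=1}^4\frac{d^3{\bf p}_i}{(2\pi)^3}\,
\frac{|{\cal A}|^2}{4}\,(\Delta\Pi_{xy})^2\nonumber\\
&\times f_1f_2(1-f_3)(1-f_4)\nonumber\\
&\times(2\pi)^4\,\delta^3({\bf p}_1+{\bf p}_2-{\bf p}_3-{\bf p}_4)\nonumber\\
&\times\delta(E_1+E_2+\omega-E_3-E_4).
\end{align}
The $f_i$ are occupation numbers, and the factor $\frac14$ accounts for identical particles.

Write ${\bf p}_3={\bf p}_1+{\bf q}$, ${\bf p}_4={\bf p}_2-{\bf q}$ and ${\bf b}={\bf p}_1-{\bf p}_2+{\bf q}$. Then $\Delta\Pi_{ij}=(q_ib_j+b_iq_j)/M$ and ${\bf q}\cdot{\bf b}=M\omega$. Averaged over orientations, $(\Delta\Pi_{xy})^2$ is one tenth of the square of the traceless part of this tensor,
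\begin{equation}\label{eq:DPi}
\langle(\Delta\Pi_{xy})^2\rangle=\frac{1}{10}\left(\frac{2q^2b_\perp^2}{M^2}+\frac83\,\omega^2\right),
\end{equation}
where $\perp$ means transverse to ${\bf q}$. The azimuthal integrations replace $b_\perp^2$ with $p_{1\perp}^2+p_{2\perp}^2$.

We now set $T=0$ and measure momenta in units of the Fermi momentum $p_F$ and energies in units of $2E_F=p_F^2/M$. The graviton energy becomes $w=\omega/2E_F$. A particle-hole pair with momentum $q$ and energy $\nu$ has $p_\parallel=\nu/q-q/2$. The Pauli principle requires $A-2\nu<p_\perp^2<A$, where $A=1-(\nu/q-q/2)^2$. The phase space of the pair, weighted with $p_\perp^{2k}$, is thus $(\pi/q)N_k$ with
\begin{equation}
N_k(q,\nu)=\frac{A_+^{k+1}-(A-2\nu)_+^{k+1}}{k+1}
\end{equation}
and $A_+=\max(A,0)$. Equation~(\ref{eq:etaPS}) is a convolution of two such pairs,
\begin{equation}
\eta=\frac{\sigma p_F^5}{160\pi^4}\,\frac{J(w)}{w^3},
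\end{equation}
where
\begin{align}\label{eq:J}
J(w)={}&\int_0^\infty\!dq\int_0^w\!d\nu\,N_0(q,w-\nu)\nonumber\\
&\times\left[4q^2N_1(q,\nu)+\tfrac83w^2N_0(q,\nu)\right].
\end{align}

For $w\ll1$ we have $N_0=2\nu$ and $N_1=2\nu(1-q^2/4)$ in the range $0<q<2$. This gives $J=128w^3/45$. Defining $j(w)=45J/(128w^3)$, we arrive at
\begin{equation}\label{eq:Gamma0}
\Gamma=\Gamma_0\,j(w),\qquad
\Gamma_0=\frac{64}{225\pi^3}\,\GN\,\sigma\,p_F^5,
\end{equation}
with $j(0)=1$. The factor $\omega^3$ from Pauli blocking has canceled the factor $\omega^{-3}$ in Eq.~(\ref{eq:etaPS}). The same cancellation underlies Landau's theory of zero-sound attenuation~\cite{Landau}.

For $\rho=3\times10^{14}~{\rm g~cm^{-3}}$ the density is $n_B=0.18~{\rm fm}^{-3}$, so that $p_F=345$~MeV, $E_F=63$~MeV and
\begin{equation}
\Gamma_0=2.9\times10^{-17}~{\rm s}^{-1}.
\end{equation}
The rate scales as $\rho^{5/3}$.

The function $j$ is almost flat at the energies of interest. For $w=1$, Simpson's rule gives the following values for the $\nu$ integral in Eq.~(\ref{eq:J}) at $q=0.6,0.8,\ldots,2.2$:
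\[
0.51,\ 1.55,\ 2.33,\ 2.79,\ 2.88,\ 2.61,\ 1.82,\ 0.77,\ 0.11.
\]
Hence $J(1)\approx3.07$ and $j(1)\approx1.1$. The same procedure gives $J(\frac12)\approx0.39$ and $j(\frac12)\approx1.1$. We will use $j=1$ for $\omega\leq135$~MeV, i.e.\ for $w\leq1.07$.

The normalization can be checked in two ways. First, for an elastic collision with center-of-mass energy $E$ and angle $\Theta$, Eq.~(\ref{eq:DPi}) equals $\frac45E^2\sin^2\Theta$. The emission process corresponding to Eq.~(\ref{eq:Gamma}) then gives ordinary gravitons the spectrum
\begin{equation}
\frac{dE_g}{d\omega}=\frac{8\GN}{\pi}\langle(\Delta\Pi_{xy})^2\rangle=\frac{32\GN}{5\pi}E^2\sin^2\Theta ,
\end{equation}
which is Weinberg's result~\cite{Weinberg}.

Second, for $w\gg1$ the integral is concentrated at $q^2=w$, where $\int d\nu\,N_0=4q/3$. This gives $J=64w^{5/2}/27$ and $j=5/(6\sqrt w)$. It reproduces the known viscosity tail $C/(15\pi\sqrt{M\omega})$ of a Fermi gas~\cite{Enss}, whose contact at this order is $C=2\pi\sigma n_B^2$.\footnote{At small nonzero $T$, the net rate is multiplied by $1+4\pi^2T^2/\omega^2$. Detailed balance then yields an emissivity of the form of Eq.~(10) of Ref.~\cite{Hardy}, with the same rational coefficient but larger by $\pi^3$. We rely on the two checks given here.}

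\subsection{Superfluidity}

Neutron pairing gaps in the core are expected to be $\Delta\lesssim1$~MeV. For $\omega\gg\Delta$ they have little effect on Eq.~(\ref{eq:Gamma0}), but they open an additional channel. For an isotropic gap, $\Pi_{xy}$ creates two quasiparticles of energy $E_p$ with amplitude $(p_xp_y/M)\,\Delta/E_p$, as in Raman scattering on a superconductor~\cite{Klein}. Equation~(\ref{eq:eta}) then gives
\begin{align}\label{eq:pair}
\eta_{\rm pair}&=\frac{2\pi}{5}\,\frac{n_Bp_Fv_F\,\Delta^2}{\omega^2\sqrt{\omega^2-4\Delta^2}},\nonumber\\
\frac{\Gamma_{\rm pair}}{\Gamma_0}&=\frac{3.9\times10^3~{\rm MeV}\;\Delta^2}{\omega^2\sqrt{\omega^2-4\Delta^2}}.
\end{align}
For our limits we count only gravitons with $\omega\geq15$~MeV. Pair breaking is then at most comparable to $\Gamma_0$, and we leave it out.

\section{The Kaluza-Klein Cloud}

\subsection{Coupling to the Brane}

We consider a flat torus of volume $(2\pi R)^n$ with matter on a rigid brane. We assume that the radii are not exactly equal, so that only modes with opposite extra-dimensional momenta are degenerate. The fundamental scale is defined as in Ref.~\cite{HR},
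\begin{equation}
(8\pi\GN)^{-1}=(2\pi R)^n\,\overline M_{4+n}^{\,n+2}.
\end{equation}

Each pair of degenerate modes can be combined into two standing waves. One has a node on the brane and decouples. The other couples with $\sqrt2$ times gravitational strength, as does a mode on an interval~\cite{Langhoff}. The total emission is the same as for two modes of unit strength. However, every emitted graviton is in the coupled state, so its absorption and decay rates are doubled. We include this factor in both rates.

\subsection{Trapped Energy}

We adopt the one-zone model of HR~\cite{HR}. It is a uniform sphere with $M_{\rm NS}=1.4\,M_\odot$, $\rho=3\times10^{14}~{\rm g~cm^{-3}}$ and $R_{\rm NS}=13.06$~km, which radiates for $\Delta t=3$~s at $T=30$~MeV. In terms of $x=\omega/T$ and $\mu=m/\omega=(1-v^2)^{1/2}$, their bremsstrahlung emissivity is
\begin{equation}\label{eq:emission}
\frac{dQ}{dx\,d\mu}=Q_0\,\Omega_n(RT)^n\,\frac{x^n}{1+e^x}\;\frac52\,\mu^{n-1}v\,P(v).
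\end{equation}
Here $\Omega_n=2\pi^{n/2}/\Gamma(n/2)$ and $Q_0=2.35\times10^{16}~{\rm erg~cm^{-3}~s^{-1}}$. We have rewritten their polarization sum $\frac{19}{18}+\frac{11}{9}\mu^2+\frac29\mu^4$ as $\frac52P(v)$.

The compactness is ${\cal C}=\GN M_{\rm NS}/R_{\rm NS}=0.158$. (The value 0.114 in Ref.~\cite{HR} corresponds to about one solar mass.) With $r$ in units of $R_{\rm NS}$, the redshift factor inside the star is
\begin{equation}
a(r)=\tfrac32\sqrt{1-2{\cal C}}-\tfrac12\sqrt{1-2{\cal C}r^2}.
\end{equation}
It varies only from 0.74 to 0.83, and we use its value $a=0.79$ at the volume average $r^2=\frac35$. A graviton is bound if $a\omega<m$, i.e.\ if $v^2<v_e^2=1-a^2=0.376$.

We count only gravitons with $15~{\rm MeV}\leq\omega\leq135~{\rm MeV}$. This excludes soft gravitons, whose emission is affected by multiple scattering, and heavy ones, for which pion channels are open. The trapped energy measured at infinity is
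\begin{align}\label{eq:Etrap}
E_{\rm trap}&=a^2Q_0\,\frac{M_{\rm NS}}{\rho}\,\Delta t\;\Omega_nk_n\phi_n(RT)^n\nonumber\\
&=4.08\times10^{35}~{\rm erg}\;\Omega_nk_n\phi_n(RT)^n .
\end{align}
One factor $a$ redshifts the energy, and the other converts $\Delta t$ to local time. The coefficients
\begin{align}
k_n&=\frac52\int_0^{v_e}dv\,v^2P(v)\,(1-v^2)^{(n-2)/2},\\
\phi_n&=\int_{1/2}^{9/2}dx\,\frac{x^n}{1+e^x}
\end{align}
are listed in Table~\ref{tab:coeff}.

\begin{table}[t]
\caption{\label{tab:coeff}Coefficients in Eq.~(\ref{eq:Etrap}).}
\begin{ruledtabular}
\begin{tabular}{lllll}
$n$&$\Omega_n$&$k_n$&$\phi_n$&$\Omega_nk_n\phi_n$\\
1&2&0.187&0.710&0.265\\
2&6.28&0.164&1.44&1.49\\
3&12.57&0.145&3.63&6.61\\
4&19.74&0.128&10.6&26.9\\
5&26.32&0.114&34.1&103\\
6&31.01&0.102&117&372\\
7&33.07&0.091&424&1280\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Orbits and Heating History}

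The mean squared speed at emission is about $\frac35v_e^2$, which corresponds to $P=0.85$. Measured in the time of a distant observer, the absorption rate inside the star is therefore
\begin{equation}\label{eq:Gabs}
\Gamma_{\rm abs}=2aP\,\Gamma_0=3.9\times10^{-17}~{\rm s}^{-1}.
\end{equation}
A graviton that spends a fraction $\tau$ of its time inside the star is absorbed at the average rate $\tau\Gamma_{\rm abs}$. The heating power at age $t$ is then
\begin{equation}\label{eq:H}
H(t)=\frac{E_{\rm trap}}{t}\,D\,F(\Gamma_{\rm abs}t),\qquad
F(y)=\langle\tau y\,e^{-\tau y}\rangle .
\end{equation}
The average is over the orbits at emission, and $D$ is the probability that the graviton has not decayed.

We calculate $F$ with Newtonian orbits. The Newtonian value $v_e^2={\cal C}(3-r^2)$ averages to 0.380, close to the relativistic one. We also take the emission to be uniform in position and velocity. The actual velocity weight, $P(v)(1-v^2)^{(n-2)/2}$, is constant to 4\% for $n=1$. For larger $n$ it favors slow gravitons with large $\tau$, so that we underestimate $F$ at $y\lesssim1$.

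In units with $\GN M_{\rm NS}=R_{\rm NS}=1$, the potential is $(r^2-3)/2$ inside the star and $-1/r$ outside. The bound phase-space volume inside the star is $16\pi^2I/3$, where
\begin{equation}
I=\int_0^1dr\,r^2(3-r^2)^{3/2}=1.245 .
\end{equation}
An orbit never leaves the star if its radial and tangential velocities obey
\begin{equation}
v_r^2+(1-r^2)\,v_t^2<1-r^2 .
\end{equation}
This ellipsoid has the volume $\frac{4\pi}{3}(1-r^2)^{1/2}$. Integrating over $r$, we find that a fraction $\pi/(16I)=0.158$ of the cloud has $\tau=1$.

We label the other orbits by their squared speed $s$ and radial speed $u$ at the surface, where $0<u^2<s<2$. Inside the star the motion is harmonic, with $r^2=\frac12(1+s)-B\cos2t$ for some amplitude $B$. Outside it is a Kepler ellipse with semimajor axis $1/\alpha$, where $\alpha=2-s$. Matching $r$ and $\dot r$ at the surface gives the times spent in the two regions per radial period,
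\begin{align}
t_{\rm in}&=\arccot\frac{s-1}{2u},\\
t_{\rm out}&=\frac{2}{\alpha^{3/2}}\left(u\sqrt\alpha+\arccot\frac{1-s}{u\sqrt\alpha}\right),
\end{align}
where $0<\arccot<\pi$. Thus $\tau=t_{\rm in}/(t_{\rm in}+t_{\rm out})$. The phase-space element inside the star is $2\pi^2t_{\rm in}\,ds\,du^2$, so that
\begin{equation}\label{eq:F}
F(y)=\frac{\pi\,ye^{-y}}{16I}+\frac{3}{8I}\int_0^2\!ds\int_0^s\!du^2\;t_{\rm in}\,\tau y\,e^{-\tau y}.
\end{equation}

This integral is easily done by hand. We use the midpoint rule in $s$ and the two-point Gauss rule in $u/\sqrt s$, with nodes 0.355 and 0.845 and normalized weights 0.364 and 0.636. Table~\ref{tab:orbits} lists $\tau$ and the total weight $W$ of each node. The weights add up to 0.845, compared with the exact value 0.842. We find $\langle\tau\rangle=0.35$, $\langle\tau^2\rangle=0.25$ and
\begin{center}
\begin{tabular}{l|ccccccc}
$y$&0.1&0.2&0.41&1&3&10&20\\ \hline
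$F$&0.033&0.061&0.11&0.18&0.21&0.15&0.12
\end{tabular}
\end{center}
As a check, Jensen's inequality gives $F\geq y\langle\tau\rangle\exp(-y\langle\tau^2\rangle/\langle\tau\rangle)$, which is 0.108 at $y=0.41$.

\begin{table}[t]
\caption{\label{tab:orbits}Quadrature of Eq.~(\ref{eq:F}). The second term of that equation is $\sum W\tau y\,e^{-\tau y}$.}
\begin{ruledtabular}
\begin{tabular}{lllll}
&\multicolumn{2}{l}{$u=0.355\sqrt s$}&\multicolumn{2}{l}{$u=0.845\sqrt s$}\\
$s$&$\tau$&$W$&$\tau$&$W$\\
0.1&0.921&0.0064&0.818&0.0100\\
0.3&0.829&0.0173&0.652&0.0255\\
0.5&0.716&0.0258&0.515&0.0377\\
0.7&0.560&0.0313&0.395&0.0478\\
0.9&0.376&0.0339&0.291&0.0563\\
1.1&0.218&0.0347&0.204&0.0638\\
1.3&0.119&0.0347&0.132&0.0706\\
1.5&0.060&0.0345&0.075&0.0767\\
1.7&0.024&0.0344&0.033&0.0823\\
1.9&0.0042&0.0345&0.0061&0.0875\\
\end{tabular}
\end{ruledtabular}
\end{table}

The heating does not shut off exponentially at large $y$, because loosely bound gravitons rarely visit the star. For these, $\tau\simeq t_{\rm in}\alpha^{3/2}/2\pi$. Integrating over $\alpha$ gives
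\begin{align}
F&\to\frac{\Gamma(5/3)}{4I}\left(\frac{2\pi}{y}\right)^{2/3}\int_0^2du^2\,(\arctan2u)^{1/3}\nonumber\\
&\approx1.2\,y^{-2/3}.
\end{align}
Thus $H\propto t^{-5/3}$ at late times, for the same reason as in the fallback of tidal debris~\cite{Rees}.

\section{Constraints on Large Extra Dimensions}

\subsection{PSR J2144$-$3933}

This isolated pulsar has a spin-down age of 333~Myr, i.e.\ $t=1.05\times10^{16}$~s, and was not detected by the Hubble Space Telescope. For a blackbody spectrum, Guillot {\it et al.}~\cite{Guillot} find a surface temperature below $42{,}000$~K. This value uses their $3\sigma$ flux bound, their largest distance and extinction, a mass of $1.4\,M_\odot$ and a radius of 10~km. The corresponding luminosity at infinity is
\begin{equation}\label{eq:Lmax}
L_{\rm max}=1.3\times10^{27}~{\rm erg~s^{-1}}.
\end{equation}
The same flux at 1438~\AA\ corresponds to $1.2\times10^{27}~{\rm erg~s^{-1}}$ for our radius of 13~km, so we keep Eq.~(\ref{eq:Lmax}).

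The absorbed energy thermalizes through nuclear collisions. Neutrino emission is negligible at these temperatures, so the heat must leave through the surface. The power $H$ decreases with time. A star that was born hot therefore cannot cool to a luminosity below the present value of $H$, because at any lower luminosity it would have been warming up. We thus require $H\leq L_{\rm max}$.

For unit coupling, the two-photon decay rate is $\GN m^3/10=1.02\times10^{-18}~{\rm s}^{-1}\,(m/100~{\rm MeV})^3$~\cite{Han,HR}. Electrons and each of the three neutrinos add at most half as much. Including the factor 2 of Sec.~III\,A, the total decay rate is below $1.5\times10^{-17}~{\rm s}^{-1}$ for $m\leq135$~MeV. Hence $D\geq0.85$, and we use this minimum.

With $y=\Gamma_{\rm abs}t=0.41$ and $F=0.11$, Eqs.~(\ref{eq:Etrap}) and~(\ref{eq:H}) give
\begin{equation}
H=3.6\times10^{18}~{\rm erg~s^{-1}}\;\Omega_nk_n\phi_n(RT)^n .
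\end{equation}
Our main result follows,
\begin{equation}\label{eq:limit}
R\lesssim6.58\times10^{-15}~{\rm m}\left(\frac{3.6\times10^8}{\Omega_nk_n\phi_n}\right)^{1/n}.
\end{equation}
The values for $1\leq n\leq7$ are shown in Table~\ref{tab:limits}.

\begin{table*}
\caption{\label{tab:limits}Upper limits on $R$ in meters. The last row gives our lower limits on $\overline M_{4+n}$ in TeV. The bulge row is the HR limit from RX J185635$-$3754, improved by their rough estimate of a factor $10^4$ in flux. The laboratory row is from Ref.~\cite{Lee} for $n=1$. For $n=2$--6 it is converted from the ATLAS limits $M_D>11.2$, 8.5, 7.1, 6.4 and 5.9~TeV~\cite{ATLAS}, where $(8\pi\GN)^{-1}=R^nM_D^{n+2}$.}
\begin{ruledtabular}
\begin{tabular}{llllllll}
$n$&1&2&3&4&5&6&7\\
Previous limits\\
\quad Laboratory&$3\times10^{-5}$&$3.8\times10^{-6}$&$1.0\times10^{-10}$&$5.1\times10^{-13}$&$2.1\times10^{-14}$&$2.5\times10^{-15}$&---\\
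\quad SN 1987A \cite{Hardy}&---&$3.3\times10^{-7}$&$3.9\times10^{-10}$&---&---&---&---\\
\quad Best single NS \cite{HR}&8.3&$5.9\times10^{-8}$&$1.2\times10^{-10}$&$5.6\times10^{-12}$&$9.0\times10^{-13}$&$2.7\times10^{-13}$&$1.1\times10^{-13}$\\
\quad Bulge estimate \cite{HR}&$1.6\times10^{-3}$&$6.7\times10^{-10}$&$5.6\times10^{-12}$&$5.6\times10^{-13}$&$1.4\times10^{-13}$&$5.8\times10^{-14}$&$3.0\times10^{-14}$\\
This work\\
\quad $R$&$8.9\times10^{-6}$&$1.0\times10^{-10}$&$2.5\times10^{-12}$&$4.0\times10^{-13}$&$1.3\times10^{-13}$&$6.5\times10^{-14}$&$3.9\times10^{-14}$\\
\quad $\overline M_{4+n}$&$2.8\times10^{5}$&$8.6\times10^{2}$&26&2.5&0.46&0.13&0.047\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Comparison with Previous Limits}

Our limits improve on those from individual NSs for every $n$. Part of the gain comes from the colder star, whose luminosity bound is $9\times10^3$ times lower than the one adopted by HR. The rest comes from the heating power. Compared with their decay heating, ours is larger by factors of about 100, 40 and 16 for $n=1$, 2 and 3. For $n\geq6$ the gain is due to the colder star alone. Our values happen to be close to the withdrawn heating limits of 2003, but they rest on a different process and a different object.

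The Fermi-LAT limit from individual stars is about $10^{-8}$~m for $n=2$~\cite{Fermi}. The galactic population gave $4\times10^{-4}$~m, $3.8\times10^{-10}$~m and $4.2\times10^{-12}$~m for $n=1$, 2 and 3~\cite{Casse}. A later study found fundamental scales above 16 and 1.9~TeV for $n=3$ and 4~\cite{Casse2}. All of these are weaker than ours, and all predate the corrections of Ref.~\cite{HR}. For $n\geq5$, the bulge estimate is comparable to our limit, and colliders are more restrictive than either. For $n=4$, our limit and the collider limit agree within the uncertainties.

For $n=1$ there is a stronger cosmological limit. Langhoff~\cite{Langhoff} finds $R\lesssim0.2~\mu$m from the decay of relic gravitons, given a reheating temperature of at least 6~MeV. We do not reach this value. For $n=2$ and 3, our limits are stronger than the relic limits of Refs.~\cite{Hall,Hannestad}. Those were evaluated for reheating temperatures near an MeV and would tighten considerably at 6~MeV; we have not updated them. All relic limits require the gravitons to survive from reheating with their original masses, whereas ours involves only the life of one pulsar.

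\subsection{Uncertainties}

The constant-amplitude model is not a controlled expansion at nuclear density, and we regard $\Gamma_0$ as uncertain by a factor of about 3. For example, an effective mass $M^*=0.8M$ at fixed amplitude would multiply it by 0.64. On the other hand, real stars are denser than our model, and $np$ collisions add to the absorption.

Any increase of $\Gamma_{\rm abs}$ by up to a factor of 50 leaves the limits intact, because $F\gtrsim0.11$ for $0.41\leq y\leq20$. A decrease by a factor of 3 relaxes them by $2.5^{1/n}$, giving $22~\mu$m for $n=1$. Omitting the factor 2 in Eq.~(\ref{eq:Gabs}) would give $16~\mu$m. If we discard every orbit that leaves the star, only the closed-form term of Eq.~(\ref{eq:F}) remains, and the limits relax by $2.6^{1/n}$.

The age matters little. A pulsar younger than its spin-down age is heated more strongly. One that is three times older is heated about half as much.

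The largest uncertainty is the initial production, which we have taken over from HR. The rate of Ref.~\cite{Hanhart} is larger by a factor of up to a few, and pionic emission may add more~\cite{Hardy}. A cooler SN core works in the opposite direction. With the window in $x$ held fixed, $E_{\rm trap}\propto T^{n+7/2}$. For $T=20$~MeV the limits would relax by factors of 6.2, 3.0 and 2.4 for $n=1$, 2 and 3. Finally, we have assumed an ordinary core-collapse birth, a nucleonic core and a uniform blackbody surface.

The improvement over the single-star limits is much larger than these uncertainties for $n\leq3$, as is the improvement over the laboratory for $n=2$ and 3. For $n=1$, the margin of a factor of 3 over the torsion balance is not.

\subsection{Decays within the Tower}

If KK number is violated, gravitons can cascade to lighter modes and evade the decay limits~\cite{Mohapatra,Gonzalo}. Such cascades have recently been found to be very slow in a nearly flat dimension~\cite{Langhoff,LRR}, in which case our results apply as they stand. The following estimate shows that they also tolerate a faster cascade.

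We assume that the decays occur near threshold, so that the total mass and the orbits are preserved. We also assume that the daughters couple to the brane as their parents do. The collisional rate hardly depends on the mass, and the pair-breaking rate grows as the mass decreases toward $2\Delta$. Along each decay chain, the absorption rate $\Gamma(t)$ is then essentially non-decreasing, and $\int_0^t\Gamma\,dt'\leq\Gamma(t)\,t\equiv y'$. The fractional heating rate from that chain obeys
\begin{equation}
\Bigl\langle\tau\,\Gamma(t)\,e^{-\tau\int_0^t\Gamma dt'}\Bigr\rangle\geq\frac{F(y')}{t}.
\end{equation}
For $\Delta\leq1$~MeV and present masses above 5~MeV, Eq.~(\ref{eq:pair}) gives $\Gamma_{\rm pair}\leq34\,\Gamma_0$. Therefore $0.41\lesssim y'\lesssim15$, and Eq.~(\ref{eq:limit}) still holds. By contrast, a cascade from 50 to 5~MeV reduces the photon luminosity of bound and relic gravitons by a factor of $10^3$. At smaller masses the absorption depends on the gap profiles in the core and crust, and we claim no limit there.

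\section{Conclusions}

Cold neutron matter absorbs a slow KK graviton of gravitational strength at the rate $64\GN\sigma p_F^5/(225\pi^3)$, almost independently of its mass. An old NS therefore converts an appreciable part of its KK cloud into heat within a billion years. For small $n$, this process dominates over the decay heating considered previously.

Applied to PSR J2144$-$3933, it gives $R\lesssim9~\mu$m, $0.10$~nm and $2.5$~pm for $n=1$, 2 and 3. To our knowledge, these are the most restrictive limits that do not involve the early universe, with the caveat that the $n=1$ margin over the laboratory is within the theoretical uncertainty. For $n=1$ they bring the stellar limit from meters to microns, although the relic limit remains stronger where its assumptions hold.

The $n=1$ limit is proportional to the luminosity bound. Infrared observations could lower that bound by a factor of 7 with JWST and of 180 with TMT~\cite{Raj}. Unless other heat sources intervene, this would extend the sensitivity to about $1~\mu$m and $50$~nm, respectively, covering the range proposed for the dark dimension. On the theoretical side, the most useful next step is to calculate the trapped energy from simulated SN profiles.

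\end{document}
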